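\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\muEW}{\mu_{\rm EW}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact Yukawa Running and Back-Rotation in SMEFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Yukawa running changes the quark mass basis, so the Wilson coefficients of the
Standard Model Effective Field Theory (SMEFT) must be rotated at the electroweak
scale. This back-rotation has so far been computed numerically or in expansions.
We determine it by solving the one-loop equations for the Yukawa matrices with
arbitrary masses, mixing angles and CP phase. They reduce to a matrix Riccati
equation, which we linearize, and to one scalar equation, which is solved by a
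convergent iteration. Without the hypercharge coupling, the trajectories of quark
mass ratios and mixings are elementary and have a complete set of eight
invariants. With it, the Riccati solution lies between two elementary ones, which
differ by at most about $10^{-7}$ for a new physics scale of 3~TeV. For a dominant
top Yukawa coupling we also go beyond one loop. The induced right-handed flavour
violation then obeys a sum rule at every loop order. It depends on one number,
which we compute at next-to-leading logarithmic accuracy, removing a
matching-scale ambiguity of about 25\%.
\end{abstract}

\tableofcontents

\section{Introduction}

The SMEFT \cite{Warsaw} connects heavy new physics to low-energy data through
renormalization group equations (RGEs) and matching. Its dimension-six RGEs are
known at one loop \cite{JMT} and, since this year, at two loops \cite{BFT}. Its
matching onto the Weak Effective Theory (WET) at the electroweak (EW) scale is
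known at one loop \cite{DS}.

A flavour analysis needs one more ingredient. A Yukawa matrix that is diagonal at
the new physics scale $\Lambda$ does not stay diagonal, and restoring the mass
basis rotates the Wilson coefficients. Coy et al.\ found that this effect can
dominate in $b\to s\ell\ell$ \cite{Coy}. Aebischer and Kumar named it
\emph{back-rotation} and showed, for several operator classes, that it competes
with operator mixing \cite{AK}. They worked with leading logarithms and numerical
rotation matrices, and left the up sector open. Later analyses and codes treat it
in the same way \cite{ATLAS,RGESolver}.

Analytic solutions of the Yukawa RGEs with mixing rely on the observed hierarchies
\cite{Balzereit,Kielanowski}, as do those of the SMEFT RGEs \cite{BJ}. Beyond such
expansions, there are an iterative solution for diagonal Yukawa matrices in the
supersymmetric case \cite{AM}, the fixed points of the CKM matrix \cite{Dolan},
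and some exact one-loop invariants. Closest to our work, Harrison, Krishnan and
Scott showed that the two eigenvalue ratios of $Y_uY_u^\dagger Y_dY_d^\dagger$ do
not run \cite{HKS}. We know of no solution of the three-generation matrix
equations.

Here we show that the cancellation behind those two invariants leads to such a
solution. It gives the back-rotation in both quark sectors to all orders in
$\ln(\Lambda/\muEW)$ and in the Yukawa couplings. The linearization and
comparison methods we use for Riccati equations are classical \cite{Reid}. A
similar equation governs the training of linear neural networks \cite{Fukumizu}.

Sec.~\ref{sec:yuk} contains the solution. In Sec.~\ref{sec:wc} we extract the
rotation matrices and extend the down-type result beyond one loop.
Sec.~\ref{sec:obs} treats flavour-changing transitions, and Sec.~\ref{sec:conc}
concludes. The appendices contain error bounds, a threshold calculation and the
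inputs for the quoted numbers, which are hand evaluations of the formulae.

\section{Yukawa running and field rotations}\label{sec:yuk}

Let $t=\ln(\Lambda/\mu)/16\pi^2\ge0$ range over a bounded interval on which the
gauge couplings are finite, and let a dot denote $d/dt$. With
$H_f=Y_fY_f^\dagger$ and $T=\tr(3H_u+3H_d+H_e)$, the one-loop RGEs are \cite{LX}
\begin{equation}\label{rge}
\begin{aligned}
\dot Y_u&=\big[-\tfrac32(H_u-H_d)+G_u-T\big]Y_u\,,&
G_u&=8g_s^2+\tfrac94g^2+\tfrac{17}{12}g'^2\,,\\
\dot Y_d&=\big[+\tfrac32(H_u-H_d)+G_d-T\big]Y_d\,,&
G_d&=8g_s^2+\tfrac94g^2+\tfrac{5}{12}g'^2\,,\\
\dot Y_e&=\big[-\tfrac32H_e+G_e-T\big]Y_e\,,&
G_e&=\tfrac94g^2+\tfrac{15}{4}g'^2\,.
\end{aligned}
\end{equation}
The SMEFT adds terms of order $1/\Lambda^2$. Through the rotation they change
dimension-six terms only at order $1/\Lambda^4$, so we omit them. The gauge terms
integrate to known functions $\zeta_f=\exp\int_0^tG_f\,dt'$. With
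$\hat g=g(\mu)/g(\Lambda)$ for each coupling,
\begin{equation}
\zeta_u=\hat g_s^{8/7}\hat g^{27/38}\hat g'^{\,-17/82},\qquad
\zeta_e=\hat g^{27/38}\hat g'^{\,-45/82},\qquad
\rho\equiv\frac{\zeta_d^2}{\zeta_u^2}=\hat g'^{\,12/41}.
\end{equation}
The ratio $\rho$ decreases slowly from 1. We write
$Y_f(\mu)=U_{f_L}Y_f^{\rm diag}U_{f_R}^\dagger$. If $Y_f(\Lambda)$ is diagonal,
then $U_{f_L}$ and $U_{f_R}$ are the back-rotation matrices.

\subsection{Exact solution}

Denote the initial values by $A=H_u(\Lambda)$, $B=H_d(\Lambda)$ and
$E=H_e(\Lambda)$. For a continuous function $N(t)\ge1$ set
\begin{equation}
z_f=\zeta_f/N\,,\qquad p_f=3z_f^2\,,\qquad
\tau=\int_0^tp_u\,dt'\,,\qquad \tau_e=\int_0^tp_e\,dt'\,.
\end{equation}
Define four scalar functions of $t$ and of a parameter $k$ by
\begin{equation}\label{abcd}
\dot\alpha=k\,p_u\gamma\,,\quad \dot\gamma=p_d\,\alpha\,,\qquad
\dot\beta=p_u\delta\,,\quad \dot\delta=k\,p_d\,\beta\,,
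\end{equation}
with $\alpha=\delta=1$ and $\beta=\gamma=0$ at $t=0$. Their coefficients of $k^n$
are nested integrals of $j=2n$ or $2n+1$ alternating factors $p_u,p_d$, bounded by
$(t\max p_f)^j/j!$. The functions are therefore entire in $k$ and can be evaluated
on matrices. Put
\begin{equation}\label{XZ}
X=\alpha(AB)+\beta(AB)\,A\,,\qquad Z=\delta(BA)+\gamma(BA)\,B\,,\qquad
M=XZ^{-1}\,.
\end{equation}

\head{Result 1.} {\it The matrix $M$ exists and is positive definite. The scalar
equation
\begin{equation}\label{N}
N=\det X\,\det Z\,\big[\det(1+\tau_eE)\big]^{1/3}
\end{equation}
has a unique solution $N\ge1$, to which iteration from $N=1$ converges uniformly.
With this $N$ and $S=M^{1/2}$, the solution of (\ref{rge}) for arbitrary initial
matrices is
\begin{equation}\label{sol}
\boxed{\;Y_u(\mu)=z_u\,WS^{-1}\,Y_u(\Lambda)\,,\qquad
Y_d(\mu)=z_d\,WS\,Y_d(\Lambda)\;}
\end{equation}
and $Y_e(\mu)=z_e(1+\tau_eE)^{-1/2}Y_e(\Lambda)$. Here $W$ is the unitary matrix
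with $\dot W=\frac12W[S^{-1},\dot S]$ and $W(0)=1$.}

\head{Proof.} Any entire function obeys $f(AB)A=Af(BA)$ and $Bf(AB)=f(BA)B$.
Hence (\ref{abcd}) gives
\begin{equation}\label{lin}
\dot X=p_uAZ\,,\qquad \dot Z=p_dBX\,,\qquad X(0)=Z(0)=1\,.
\end{equation}
The derivative of $Z^\dagger X$ is $p_dX^\dagger BX+p_uZ^\dagger AZ\ge0$, so
$Z^\dagger X$ is Hermitian and $\ge1$. Thus $X$ and $Z$ are invertible and
$M=(Z^{-1})^\dagger(Z^\dagger X)Z^{-1}>0$. From (\ref{lin}) we obtain the Riccati
equation
\begin{equation}\label{ric}
\dot M=p_uA-p_d\,MBM\,,\qquad M(0)=1\,.
\end{equation}
Call the right-hand side of (\ref{N}) $\mathcal N[N]$. Again by (\ref{lin}),
\begin{equation}\label{dlogN}
\frac{d}{dt}\ln\mathcal N=p_u\tr(AM^{-1})+p_d\,\tr(BM)
+\tfrac13p_e\,\tr\big[E(1+\tau_eE)^{-1}\big]\ge0\,,
\end{equation}
so $\mathcal N[N]$ is real and $\ge1$. For $N_1,N_2\ge1$ we have $p_f\le3\zeta_f^2$
and $|p_f[N_1]-p_f[N_2]|\le6\zeta_f^2|N_1-N_2|$. Gr\"onwall's inequality for
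(\ref{lin}) then bounds $X$ and $Z$ independently of $N$ and gives
\[
\big|\mathcal N[N_1]-\mathcal N[N_2]\big|(t)\le L\int_0^t|N_1-N_2|\,dt'
\]
with a constant $L$. Successive iterates differ by $O((Lt)^n/n!)$, and the same
inequality makes the fixed point unique.

Now define the $Y_f$ by the stated formulae. Then
$3H_u=p_uWS^{-1}AS^{-1}W^\dagger$ and $3H_d=p_dWSBSW^\dagger$. Eq.~(\ref{dlogN})
becomes $\dot N/N=T$, so $\dot z_f=(G_f-T)z_f$. For $F=WS$, eq.~(\ref{ric}) gives
\[
\dot FF^{-1}=\tfrac12W\big(S^{-1}\dot S+\dot SS^{-1}\big)W^\dagger
=\tfrac12WS^{-1}\dot MS^{-1}W^\dagger=\tfrac32(H_u-H_d)\,.
\]
This proves the equation for $Y_d$. Since $H_u-H_d$ is Hermitian,
$WS^{-1}=(F^\dagger)^{-1}$ obeys the same equation with the opposite sign, which
proves the one for $Y_u$. The one for $Y_e$ follows by differentiation. \qed

The factor $W$ is a change of basis of the quark doublets. It drops out of the
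masses, the CKM matrix $V$ and the right-handed rotations. Explicitly,
\begin{equation}\label{rots}
\begin{aligned}
U_{d_R}&\ \text{diagonalizes}\ Y_d^\dagger(\Lambda)\,M\,Y_d(\Lambda)\,,&
W^\dagger U_{d_L}&\ \text{diagonalizes}\ SBS\,,\\
U_{u_R}&\ \text{diagonalizes}\ Y_u^\dagger(\Lambda)\,M^{-1}Y_u(\Lambda)\,,&
W^\dagger U_{u_L}&\ \text{diagonalizes}\ S^{-1}AS^{-1}\,.
\end{aligned}
\end{equation}
We have no elementary expression for $W$. Appendix~\ref{app:bounds} shows that
$\|W-1\|\lesssim2\cdot10^{-9}$ for running from 3~TeV to $M_Z$.

\subsection{Closed form}

With a prime for $d/d\tau$, eq.~(\ref{ric}) reads $M'=A-\rho MBM$. The couplings
$g_s$, $g$, $Y_e$ and the trace $T$ now enter only through the relation between
$\tau$ and $\mu$. If $\rho$ is replaced by a constant $r$, then (\ref{abcd}) is
solved by $\alpha=\delta=\cosh(\tau\sqrt{rk})$,
$\beta=\sinh(\tau\sqrt{rk})/\sqrt{rk}$ and $\gamma=r\beta$. This gives
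\begin{equation}\label{closed}
\begin{aligned}
M_r(\tau)={}&\Big[\cosh(\tau\sqrt{rAB})+\frac{\sinh(\tau\sqrt{rAB})}{\sqrt{rAB}}\,A\Big]\\
&\times\Big[\cosh(\tau\sqrt{rBA})+r\,\frac{\sinh(\tau\sqrt{rBA})}{\sqrt{rBA}}\,B\Big]^{-1}.
\end{aligned}
\end{equation}

\head{Result 2.} {\it For $g'=0$ one has $M=M_1$ exactly. For $g'\ne0$, let $r$ be
the value of $\rho$ at the final scale. Let $y_t^2$ and $y_b^2$ be the largest
eigenvalues of $A$ and $B$, and $\omega=1+\tau y_t^2$. Then, as Hermitian matrices,}
\begin{equation}\label{bracket}
M_1(\tau)\le M(\tau)\le M_r(\tau)\,,\qquad
\|M_r-M_1\|\le(1-r)\,\tau y_b^2\,\omega^2e^{2\omega\tau y_b^2}\,.
\end{equation}

The first statement holds because $\rho=1$ for $g'=0$. The second is proved in
Appendix~\ref{app:bounds}. Between 3~TeV and $M_Z$ the bound is about $10^{-7}$.
If $g'=0$ and $Y_e=0$, no iteration is needed for $N$ either, since
$\dot\tau=3\zeta_u^2/N^2$ separates:
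\begin{equation}\label{clock}
\int_0^\tau(\det X\det Z)^2\,d\tau'=3\int_0^t\zeta_u^2\,dt'\,.
\end{equation}
The integral on the left is elementary.

\subsection{RG invariants}

Eq.~(\ref{sol}) shows that $K=Y_u^\dagger Y_d$ runs only by a factor,
$K(\mu)=z_uz_dK(\Lambda)$. The two ratios of its singular values are the invariants
of \cite{HKS}, and hold for any $g'$. For $g'=0$ there are six more. Assume
non-zero quark masses and define
\begin{equation}
\kappa=(KK^\dagger)^{1/2}\,,\qquad
\Omega=1-2\kappa^{1/2}\big(Y_u^\dagger Y_u+\kappa\big)^{-1}\kappa^{1/2}\,.
\end{equation}

\head{Result 3.} {\it For $g'=0$, in the basis where
$\kappa={\rm diag}(\kappa_1,\kappa_2,\kappa_3)$,
\begin{equation}\label{Omega}
\Omega_{ij}(\mu)=e^{-\tau[\kappa_i(\Lambda)+\kappa_j(\Lambda)]}\,\Omega_{ij}(\Lambda)\,.
\end{equation}
For generic Yukawa matrices the following eight quantities, with $a=1,2$ and
$i<j$, are therefore independent RG invariants:}
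\begin{equation}\label{inv}
\frac{\kappa_a}{\kappa_3}\,,\qquad
\frac{|\Omega_{ij}|^2}{\Omega_{ii}\Omega_{jj}}\,,\qquad
\arg(\Omega_{12}\Omega_{23}\Omega_{31})\,,\qquad
\frac{|\Omega_{aa}|}{|\Omega_{33}|^{\kappa_a/\kappa_3}}\,.
\end{equation}

\head{Proof.} Here $z_u=z_d$, and this factor cancels in $\Omega$. We may thus
replace $\kappa$ by $\kappa(\Lambda)$ and $Y_u^\dagger Y_u$ by
$R=Y_u^\dagger(\Lambda)M^{-1}Y_u(\Lambda)$. From $(M^{-1})'=B-M^{-1}AM^{-1}$ we get
$R'=\kappa^2-R^2$. Then $Q=(R+\kappa)^{-1}$ obeys $Q'=1-\kappa Q-Q\kappa$, so
$\Omega'=-\kappa\Omega-\Omega\kappa$. This gives (\ref{Omega}) and (\ref{inv}).

The pair $(\kappa,\Omega)$ determines $Y_u^\dagger Y_u$ and $KK^\dagger$, and hence
$Y_u$ and $Y_d$ up to flavour rotations. Every pair with $\kappa>0$ and
$-1<\Omega<1$ occurs. The three $\kappa_i$ and the seven rephasing invariants of
$\Omega$ are therefore local coordinates on the ten-dimensional space of quark
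masses and mixings. In these coordinates the quantities (\ref{inv}) are
manifestly independent. \qed

The set is complete: the two remaining coordinates are the overall normalization
$\kappa_3$ and the position $\Omega_{33}$ along the trajectory.

\section{Wilson coefficients at the EW scale}\label{sec:wc}

Following \cite{AK}, mass-basis coefficients are obtained in two steps.

\head{Step 1:} Run $\C(\Lambda)$ to $\widetilde\C(\muEW)$ in a fixed flavour basis.

\head{Step 2:} Rotate each quark index, as in
$\C=U_{d_L}^\dagger\widetilde\C\,U_{d_R}$ for a dipole.

\medskip\noindent
Eq.~(\ref{rots}) solves Step 2 at one loop. We now evaluate it for the observed
spectrum.

\subsection{Down-type rotations}

By the \emph{top limit} we mean $y_u=y_c=0$, $Y_e=0$, and $Y_d\to0$ at fixed mass
ratios and mixing. Then $A=y_t^2(\Lambda)P$ with a rank-one projector $P$, and
Result~1 gives $W=1$, $N=\xi^2=1+\tau y_t^2(\Lambda)$ and
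\begin{equation}\label{xi}
S=1+(\xi-1)P\,,\qquad
\xi=\Big[1+9y_t^2(\Lambda)\int_0^t\zeta_u^2\,dt'\Big]^{1/6}
=\exp\Big[\frac32\int_0^ty_t^2\,dt'\Big].
\end{equation}
This is the known top-dominated running \cite{Balzereit,Kielanowski}. Take
$Y_d(\Lambda)$ diagonal. Let $m={\rm diag}(m_d,m_s,m_b)$ and
$\lambda_t^{ij}=V_{ti}^*V_{tj}=(U_{d_L}^\dagger PU_{d_L})_{ij}$ be the values at
the low scale. With $\eta=1-\xi^{-2}$, eq.~(\ref{sol}) implies
\begin{equation}\label{master}
U_{d_L}^\dagger Y_d(\Lambda)U_{d_R}\propto\big[1-(1-\xi^{-1})\lambda_t\big]m\,,\qquad
U_{d_R}^\dagger Y_d^2(\Lambda)U_{d_R}\propto m(1-\eta\lambda_t)m\,.
\end{equation}
The last matrix is diagonal up to a term of rank one, so its eigenvectors and
eigenvalues $x_k$ follow from the standard secular equation \cite{Golub}:
\begin{equation}\label{secular}
(U_{d_R}^\dagger)_{ik}\propto\frac{m_iV_{ti}^*}{m_i^2-x_k}\,,\qquad
\eta\sum_i\frac{m_i^2|V_{ti}|^2}{m_i^2-x_k}=1\,.
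\end{equation}
Column $k$ of $U_{d_L}^\dagger$ is obtained by applying
$[1-(1-\xi^{-1})\lambda_t]m/\sqrt{x_k}$ to column $k$ of $U_{d_R}^\dagger$.

For hierarchical masses, a term of the sum tends to $0$ if $i<k$ and to
$|V_{ti}|^2$ if $i>k$. Hence $x_k=m_k^2\nu_{k-1}/\nu_k$, where $\nu_0=1$ and
$\nu_k=1+(\xi^2-1)\sum_{l\le k}|V_{tl}|^2$. Choosing positive diagonal entries, we
find for $i<j$
\begin{equation}\label{entries}
(U_{d_L})_{ij}=\frac{(\xi-1)\,\lambda_t^{ij}}{\sqrt{\nu_{i-1}\nu_i}}\,,\qquad
(U_{d_R})_{ij}=\frac{m_i}{m_j}\,\frac{(\xi^2-1)\,\lambda_t^{ij}}{\nu_i}\,,
\end{equation}
up to relative corrections of order $m_d^2/m_s^2$ and $m_s^2/m_b^2$. We add two
remarks.
\begin{itemize}
\item For $\Lambda=3$~TeV and $\muEW=M_Z$ one has $\xi\simeq1.027$, and
$\nu_{1,2}-1\lesssim10^{-4}$. Then $|(U_{d_L})_{23}|\simeq1.1\cdot10^{-3}$ and
$|(U_{d_R})_{23}|\simeq4.2\cdot10^{-5}$.
\item For the same $\Lambda$, ref.~\cite{AK} lists $1.7\cdot10^{-3}$ and
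$6.7\cdot10^{-5}$, which correspond to $\xi\simeq1.04$. Since $y_t\le1$ above
$M_Z$, eq.~(\ref{xi}) gives $\xi\le e^{3t/2}\simeq1.034$. We therefore cannot
reproduce those entries with the physical top Yukawa coupling. The conclusion
that back-rotation is important is unaffected.
\end{itemize}

\subsection{Up-type rotations}

Now take $Y_u(\Lambda)={\rm diag}(y_u,y_c,y_t)$, with all couplings in this
subsection evaluated at $\Lambda$. To first order in $B$, eq.~(\ref{ric}) gives
\begin{equation}
M_{ij}=(1+\tau y_i^2)\delta_{ij}-B_{ij}I_{ij}\,,\qquad
I_{ij}=\int_0^\tau\rho\,(1+\tau'y_i^2)(1+\tau'y_j^2)\,d\tau'\,.
\end{equation}
First-order perturbation theory in (\ref{rots}) then yields
\begin{equation}
(U_{u_R})_{ij}=\frac{y_iy_j}{y_j^2-y_i^2}\,B_{ij}I_{ij}\quad(i\ne j)\,,\qquad
(W^\dagger U_{u_L})_{i3}=\frac{B_{i3}I_{i3}}{1+\xi}\quad(i<3)\,.
\end{equation}
In the second formula we neglected $y_{u,c}^2/y_t^2$, so that the third column of
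$W^\dagger U_{u_L}$ is parallel to that of $S^{-1}$. With
$I_{i3}\simeq(\xi^4-1)/2y_t^2$ and $B_{23}\simeq y_b^2V_{cb}V_{tb}^*$, the $23$
entries are about $3\cdot10^{-7}$ for $U_{u_L}$ and $2\cdot10^{-9}$ for $U_{u_R}$.
This quantifies the expectation \cite{ATLAS} that up-type back-rotation is small.

\subsection{Beyond one loop}

The parameter $\xi$ depends on the arbitrary matching scale: $\xi^2-1$ is $0.055$
for $\muEW=M_Z$ and $0.043$ for $\muEW=173$~GeV. The dependence is cancelled by a
finite rotation that arises when the top quark and the $W$ are integrated out.

In the top limit the form of this correction is fixed at all orders by the usual
spurion argument \cite{MFV}. We assume a scheme that respects flavour symmetry.
The WET mass matrix, for canonically normalized fields, is linear in
$Y_d(\Lambda)$. The only other flavour structure is $P=P^2$. Hence
\begin{equation}\label{MWET}
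M_d^{\rm WET}=(a_1+a_2P)\,Y_d(\Lambda)\,,\qquad \xi_*\equiv|1+a_2/a_1|\,,
\end{equation}
with numbers $a_{1,2}$ that do not depend on $Y_d$. It follows that the second
relation in (\ref{master}), eq.~(\ref{secular}) and the expression for $U_{d_R}$ in
(\ref{entries}) hold at every loop order with $\xi\to\xi_*$. Here $\lambda_t$ is
$P$ in the WET mass basis.

Choosing $Y_d$ without mixing shows that $\xi_*$ is the WET mass ratio $m_b/m_s$
divided by $y_b(\Lambda)/y_s(\Lambda)$. It is therefore independent of the gauge
and of $\muEW$. At next-to-leading logarithmic (NLL) accuracy,
Appendix~\ref{app:thr} gives
\begin{equation}\label{NLL}
\begin{aligned}
\ln\xi_*&=\int_{\mu_*}^{\Lambda}\frac{d\mu}{\mu}\,\frac{y_t^2}{16\pi^2}
\left[\frac32+\frac{16g_s^2-\frac{13}2y_t^2-\frac9{16}g^2+\frac{79}{48}g'^2}{16\pi^2}\right],\\
\ln\frac{\mu_*^2}{m_t^2}&=-\frac56+\frac1{x_t-1}-\frac{\ln x_t}{(x_t-1)^2}\,,
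\qquad x_t=\frac{m_t^2}{M_W^2}\,,
\end{aligned}
\end{equation}
with two-loop running couplings. At this order $\lambda_t$ is built from the
$\overline{\rm MS}$ CKM matrix at $\mu_*\simeq117$~GeV, and the basis at $\Lambda$
is defined by the $\overline{\rm MS}$ matrix $Y_d$. For $\Lambda=3$~TeV one finds
$\xi_*^2-1\simeq0.052$.

\section{Back-rotation and flavour observables}\label{sec:obs}

A prediction combines the rotation with the operator mixing of Step 1. We discuss
two cases from \cite{AK} in which the combination is simple.

\subsection{Operators with a right-handed down current}

This class includes $Q_{\varphi d}$, $Q_{ld}$, $Q_{ed}$, $Q_{dd}$, $Q_{ud}^{(1,8)}$
and $Q_{qd}^{(1,8)}$. We work in the top limit and to first order in
$1/\Lambda^2$.

\head{Result 4.} {\it Suppose the dimension-six Lagrangian at $\Lambda$ conserves
the $d_R$, $s_R$ and $b_R$ numbers in the basis where $Y_d(\Lambda)$ is diagonal.
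Its other flavour indices are arbitrary. Consider a WET operator whose only
right-handed down-type fields are one $\bar d_{Ri}$ and one $d_{Rj}$, and let
$C_{ij}$ be its mass-basis coefficient at a scale above $m_b$. Then, at every
order in running and matching,
\begin{equation}\label{comm}
\big[\,C\,,\ m\big(1-(1-\xi_*^{-2})\lambda_t\big)m\,\big]=0\,.
\end{equation}
For the observed hierarchy and $i<j$ this gives}
\begin{equation}\label{sumrule}
C_{ij}\simeq(\xi_*^2-1)\,\frac{m_i}{m_j}\,\lambda_t^{ij}\,\big(C_{ii}-C_{jj}\big)\,.
\end{equation}

\head{Proof.} At $Y_d=0$ the renormalizable Lagrangian also conserves the three
numbers. Running and matching thus leave the coefficient diagonal in the $d_R$
basis chosen at $\Lambda$, with some entries $c_k$. So
$C=U^\dagger{\rm diag}(c_k)U$ with $U=U_{d_R}$. Corrections of order $1/\Lambda^2$
to $U$ do not contribute, because the Standard Model part of $C$ is proportional
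to $\delta_{ij}$. Hence $C$ commutes with $U^\dagger Y_d^2(\Lambda)U$, and
(\ref{master}) gives (\ref{comm}). If $k$ is the index different from $i$ and $j$,
unitarity gives
\[
C_{ij}=(c_i-c_j)U_{ii}^*U_{ij}+(c_k-c_j)U_{ki}^*U_{kj}\,.
\]
Inserting (\ref{entries}) yields (\ref{sumrule}). The omitted terms change its last
factor by $\max|c_k-c_l|$ times quantities of order $m_d^2/m_s^2$, $m_s^2/m_b^2$ or
$(\xi_*^2-1)|V_{ts}|^2$. \qed

No dimension-six anomalous dimension appears in (\ref{sumrule}). The relation is
thus unchanged by the two-loop operator mixing of \cite{BFT}, and with
(\ref{NLL}) it is complete at NLL in the top limit. For $\Lambda=3$~TeV we obtain
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
transition & $b\to s$ & $b\to d$ & $s\to d$\\ \hline
$|C_{ij}/(C_{ii}-C_{jj})|$ & $4.0\cdot10^{-5}$ & $4\cdot10^{-7}$ & $9\cdot10^{-7}$\\
\hline
\end{tabular}
\end{center}
Take for example $[\C_{qd}^{(1,8)}]_{2333}(\Lambda)$, which \cite{AK} constrains
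through $B_s$--$\bar B_s$ mixing. The coefficient of
$(\bar s\gamma_\mu P_Lb)(\bar s\gamma^\mu P_Rb)$ is then, in modulus,
$4.0\cdot10^{-5}$ times the difference between those of
$(\bar s\gamma_\mu P_Lb)(\bar b\gamma^\mu P_Rb)$ and
$(\bar s\gamma_\mu P_Lb)(\bar s\gamma^\mu P_Rs)$. The same number relates
right-handed $b\to s\ell\ell$ coefficients to their flavour-diagonal partners.

\subsection{Dipole operators}

The flavour-changing top-Yukawa self-mixing of the dipoles is
$16\pi^2d\C_{dX}/d\ln\mu\supset n_XH_u\C_{dX}$, with $n_B=n_G=-3/2$ and $n_W=5/2$
\cite{JMT,AK}. Keeping this term, the top limit gives
$\widetilde\C_{dX}\propto S^{-2n_X/3}\C_{dX}(\Lambda)$. Since
$U_{d_L}^\dagger S\propto mU_{d_R}^\dagger Y_d^{-1}(\Lambda)$ by (\ref{sol}), the
two steps combine into
\begin{equation}
\C_{dX}(\muEW)\propto\big[1+(\xi^{-1-2n_X/3}-1)\lambda_t\big]\;
m\,U_{d_R}^\dagger\,Y_d^{-1}(\Lambda)\,\C_{dX}(\Lambda)\,U_{d_R}\,.
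\end{equation}
For $X=B,G$ the square bracket equals 1. A single diagonal entry at $\Lambda$ then
gives, at the EW scale,
\begin{equation}
\begin{aligned}
\text{entry 22:}\quad&[\C_{dX}]_{32}\simeq(\xi^2-1)\,\lambda_t^{bs}\,[\C_{dX}]_{22}\,,\\
\text{entry 33:}\quad&[\C_{dX}]_{23}\simeq-(\xi^2-1)\frac{m_s^2}{m_b^2}\,\lambda_t^{sb}\,[\C_{dX}]_{33}\,.
\end{aligned}
\end{equation}
In the first case running and back-rotation add, as found in \cite{AK}. In the
second they cancel, leaving a factor $8\cdot10^{-7}$, whereas the entries tabulated
in \cite{AK} sum to $3\cdot10^{-4}$. The single logarithm proportional to
$y_t^2\lambda_t^{sb}$ is thus absent from $[\C_{dB,dG}]_{23}$ up to $m_s^2/m_b^2$.
This cancellation does not extend to finite matching terms, or to double
logarithms from mixing through other operators.

\section{Conclusions}\label{sec:conc}

The one-loop Yukawa RGEs can be solved without any expansion in masses or mixing
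angles. Their flavour structure is carried by one positive matrix $M$, which
satisfies a Riccati equation. For $g'=0$ this matrix is elementary and the flow
has a complete set of invariants. For the physical $g'$ it is given by convergent
series and enclosed by two elementary solutions. Back-rotation in both quark
sectors then reduces to diagonalizing known $3\times3$ matrices, up to a common
left-handed factor $W$ for which we gave a bound.

In the top limit, the right-handed rotation is governed at all orders by the
number $\xi_*$, which we obtained at NLL. It relates flavour-changing to
flavour-diagonal coefficients independently of operator mixing. For general
left-handed and dipole operators the SMEFT RGEs must still be integrated, and we
have not repeated the fits of \cite{AK}.

\appendix

\section{Error bounds}\label{app:bounds}

Here $y_t$, $y_b$, $r$ and $\omega$ are as in Result~2, $\|\cdot\|$ is the operator
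norm and $\|\cdot\|_F$ the Frobenius norm. For any $0\le\rho\le1$ we have $M'\le A$
and $(M^{-1})'\le B$. Hence $\|M\|\le\omega$ and $\|M^{-1}\|\le1+\tau y_b^2$.

\head{Proof of (\ref{bracket}).} Let $M_a$ and $M_b$ solve the Riccati equation for
functions $1\ge\rho_a\ge\rho_b\ge0$. Their difference $D=M_b-M_a$ obeys
\[
D'=-JD-DJ^\dagger+(\rho_a-\rho_b)M_aBM_a\,,\qquad J=\tfrac12\rho_b(M_a+M_b)B\,.
\]
Let $\Phi(\tau,\tau')$ be the propagator of $\Phi'=-J\Phi$. Then
\[
D(\tau)=\int_0^\tau(\rho_a-\rho_b)\,\Phi\,M_aBM_a\,\Phi^\dagger\,d\tau'\ge0\,,
\qquad \|\Phi\|\le e^{\omega\tau y_b^2}\,.
\]
The pairs $(\rho_a,\rho_b)=(1,\rho)$ and $(\rho,r)$ give the ordering, and $(1,r)$
gives the norm bound. \qed

\head{Bound on $W$.} In a basis where $S={\rm diag}(\sigma_i)$ one has
$S'_{ij}=M'_{ij}/(\sigma_i+\sigma_j)$, so
\[
(W^\dagger W')_{ij}=-\frac{[M,M']_{ij}}{2\sigma_i\sigma_j(\sigma_i+\sigma_j)^2}\,,
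\qquad \|W'\|_F\le\tfrac18(1+\tau y_b^2)^2\,\|[M,M']\|_F\,.
\]
Since $M(0)=1$,
\[
[M,M'](\tau)=\int_0^\tau\big[M'(\tau')-M'(\tau),\,M'(\tau)\big]\,d\tau'\,.
\]
The spectrum of $M'$ lies in $[-\omega^2y_b^2,y_t^2]$, an interval of length
$w=y_t^2+\omega^2y_b^2$. Commuting with $M'$ therefore multiplies a Frobenius norm
by at most $w$. Also $\|M'\|\le w$, so the Riccati equation gives
\[
\|M'(\tau')-M'(\tau)\|_F\le\|B\|_F\big[\omega^2(1-r)+2\omega w(\tau-\tau')\big]\,.
\]
Integrating twice,
\begin{equation}
\|W-1\|\le\frac{(1+\tau y_b^2)^2}{8}\,\tau^2w\,\|B\|_F
\left[\frac{\omega^2(1-r)}2+\frac{\omega\tau w}3\right].
\end{equation}

\section{Two-loop running and EW threshold}\label{app:thr}

In the top limit, the non-universal terms of the $\overline{\rm MS}$ equation for
$Y_d$ are, by eqs.~(4) and (7) of \cite{LX},
\begin{equation}\label{twoloop}
16\pi^2\frac{dY_d}{d\ln\mu}\supset\left[-\frac32H_u
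+\frac{\frac{11}4H_u^2+\big(\frac54T-16g_s^2+\frac9{16}g^2-\frac{79}{48}g'^2\big)H_u}{16\pi^2}\right]Y_d\,.
\end{equation}
With $H_u=y_t^2P$ and $T=3y_t^2$, running from $\Lambda$ to $\mu$ contributes to
$\ln\xi_*$ the integral in (\ref{NLL}) with lower limit $\mu$.

The threshold comes from standard self-energies, which also enter \cite{HK,DS}.
We derive the non-universal part. Integrating out the heavy fields gives
\[
\mathcal L\supset\bar d_L\,i\gamma^\mu\partial_\mu(1+\Sigma_LP)\,d_L
-\big[\bar d_L(1+\Sigma_SP)M_d\,d_R+{\rm h.c.}\big]\,.
\]
Only the $W$ and the charged Goldstone boson contribute to these terms. In Feynman
gauge, with $\Delta=zM_W^2+(1-z)m_t^2$,
\begin{align}
16\pi^2\Sigma_L&=y_t^2\int_0^1dz\,z\ln\frac{\mu^2}{\Delta}
-g^2\int_0^1dz\,z\ln\frac{\Delta}{zM_W^2}\,,\\
16\pi^2\Sigma_S&=y_t^2\int_0^1dz\,\ln\frac{\mu^2}{\Delta}\,.
\end{align}
The $y_t^2$ terms are from Goldstone exchange. The $g^2$ term is the $W$ loop with
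its flavour-universal value at $m_t=0$ subtracted. Normalizing $d_L$ adds
$\Sigma_S-\frac12\Sigma_L$ to $\ln\xi_*$. We use $g^2=2y_t^2/x_t$ and
\[
\int_0^1dz\,\ln\frac{\Delta}{M_W^2}=\frac{x_t\ln x_t}{x_t-1}-1\,,\qquad
\int_0^1dz\,z\ln\frac{\Delta}{M_W^2}
=\frac{x_t^2\ln x_t}{2(x_t-1)^2}-\frac{3x_t-1}{4(x_t-1)}\,,
\]
together with $\int_0^1z\ln z\,dz=-\frac14$, and find
\begin{equation}
\Sigma_S-\tfrac12\Sigma_L=\frac{3y_t^2}{64\pi^2}
\left[\ln\frac{\mu^2}{m_t^2}+\frac56-\frac1{x_t-1}+\frac{\ln x_t}{(x_t-1)^2}\right].
\end{equation}
Its $\mu$ dependence cancels that of the one-loop running, as it must. It
vanishes at $\mu=\mu_*$, and matching at that scale gives (\ref{NLL}).

\section{Numerical input}

At $\mu_0=173$~GeV we take $y_t=0.94$, $g_s=1.17$, $g=0.65$ and $g'=0.36$, rounded
from \cite{Buttazzo}. We also use $m_t=163$~GeV, $M_W=80.4$~GeV, $m_b/m_s=54$,
$m_s/m_d=20$, $|V_{ts}|=0.041$, $|V_{td}|=0.0086$ and $y_b(3\,{\rm TeV})=0.013$.
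In terms of low-scale input, (\ref{xi}) becomes
\[
\xi^6=\frac{u(\mu)}{u(\Lambda)}\,,\qquad
u(\mu)=1-\frac{9y_t^2(\mu_0)}{16\pi^2}\int_{\mu_0}^{\mu}\frac{d\mu'}{\mu'}\,
\frac{\zeta_u^2(\mu')}{\zeta_u^2(\mu_0)}\,.
\]
The three-point Simpson rule gives $u\simeq1.034$, $1.020$ and $0.881$ at $M_Z$,
$\mu_*$ and 3~TeV. For running from 3~TeV to $M_Z$ one then has
$y_t^2(\Lambda)\simeq0.69$, $\tau\simeq0.080$ and $1-r\simeq0.006$, which we
inserted in the bounds. At $\mu_*$ the one-loop value is $\xi^2-1\simeq0.050$. The
two-loop term in (\ref{NLL}) raises it by about 6\%, and the two-loop running of
$y_t$ lowers it by about 1\%.

\end{document}
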